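# Small balls of Gaussian matrix products: every norm, every centre, and the Gamma class of the Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a product of independent real, complex or quaternion Gaussian matrices of arbitrary fixed sizes. For every norm, we prove a complete asymptotic expansion of the small-ball probability of $P$ at $0$. The polynomial in the logarithm that multiplies the leading power is an explicit integral of the Gamma class over a Grassmannian. Its top coefficient proves Tian's conjecture on the real Frobenius constant and gives the real operator-norm constant. We also find the exact leading term of the lower tail of every singular value, and of the small-ball probability around a matrix of arbitrary rank.

## 1. Introduction

Let $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$ and $\theta=\frac12\dim_{\mathbb R}\mathbb F$. Let $A_j\in\mathbb F^{d_j\times d_{j-1}}$, $1\le j\le N$, be independent, with independent entries of density $\pi^{-\theta}e^{-|z|^2}$. Put
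$$P=A_N\cdots A_1,\qquad n=\min_j d_j,$$
and let $x_1\ge\dots\ge x_n$ be the nonzero squared singular values of $P$. We study $\mathbb E F(\sqrt t\,(P-M))$ as $t\to\infty$, for a fixed matrix $M$. To pass to the standard normalization $\mathbb E|z|^2=1$, replace $t$ by $\theta^{-N}t$ and $M$ by $\theta^{N/2}M$.

### 1.1 Previous results

The small-ball exponent for complex entries is due to Yang and Belfiore [YB]. For real entries, Aoyagi [Ao] found the exponent and the power of the logarithm for centres of every rank; see also [PLR]. Hanin and Zlokapa [HZ] computed the evidence of deep linear networks with one-dimensional output exactly.

The best results on the constants for general sizes are due to Tian [T], and concern $M=0$.

* For $\mathbb F=\mathbb C$, Tian uses the determinantal law of [AIK] to find the leading constants for the operator norm, the Frobenius norm and the Laplace transform. For the first and third, the whole leading logarithmic polynomial is given as a Plücker expansion.
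* For $\mathbb F=\mathbb R$, Tian evaluates the Frobenius constant when there is at most one logarithm or $n=1$, and determines the order of the operator-norm probability.

The main open problem of [T] is a conjectured formula for the real Frobenius constant in general. Also left open there are the real operator-norm constant, the lower logarithmic coefficients for real entries, and the constants for centres of positive rank. We solve these four problems, for all three fields and all norms.

### 1.2 Notation

Throughout, $\mathbb N=\{0,1,\dots\}$ and $\|\cdot\|$ is the operator norm. A scalar added to a vector is added to each entry. The determinant and trace of a Hermitian matrix are the product and sum of its eigenvalues.

**Shell data** (from [T]). Delete one entry $n$ from $d=(d_0,\dots,d_N)$ and subtract $n$ from the others, obtaining the offsets $\nu_1,\dots,\nu_N$. A vector $e\in\mathbb N^N$ with sum $n$ defines $n$ *particles* $p=(j,l)$, $0\le l<e_j$. The particle $(j,l)$ lies on *ladder* $j$ and has energy $E_p=\nu_j+l$. Put
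$$E(e)=\tbinom{n+1}2+\sum_pE_p,\qquad C=\min_eE(e).$$
The minimizers fill all states below a level $L$, and any $h\ge1$ of the $\mu$ states at level $L$. These $\mu$ states lie on the *tied* ladders, those with $\nu_j\le L$. For a minimizer $e$ put
$$q=h(\mu-h),\qquad f_j=\nu_j+e_j,\qquad z_p=\theta(E_p+1).$$
The multisets $\{f_j\}$ and $\{z_p\}$ do not depend on the minimizer. Define
$$S(n)=\prod_{a=1}^n\Gamma(\theta a),\qquad \binom nr_{\!\theta}=\frac{S(n)}{S(r)S(n-r)},\qquad G_n(\nu)=\prod_{j=1}^N\prod_{a=1}^n\Gamma(\theta(\nu_j+a)),$$
$$B=\prod_{s=0}^{h-1}\frac{s!}{(\mu-1-s)!},\qquad \kappa=\frac{B}{S(n)G_n(\nu)}\prod_{(i,p):\,f_i>E_p}\Gamma(\theta(f_i-E_p)).$$

**The cone.** Let $\Omega_n$ be the cone of positive definite $n\times n$ matrices over $\mathbb F$. Let $K_n$ be the unitary group of $\mathbb F^n$, with Haar probability $dk$. *Invariant* means invariant under conjugation by $K_n$.

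Write $X\in\Omega_n$ as $R^*R$, with $R$ upper triangular with positive diagonal, and put $\delta_a(X)=R_{aa}^2$. Define
$$d^*X=\prod_a\delta_a^{-1-\theta(a-1)}d\delta_a\prod_{a<b}\pi^{-\theta}dR_{ab},\qquad 
\phi_s(X)=\int_{K_n}\prod_{a=1}^n\delta_a(k^*Xk)^{s_a+\theta(a-1)}dk .$$
These are the $GL_n$-invariant measure and the spherical functions. Put $\widehat g(s)=\int g\,\phi_s\,d^*X$.

Let $\Pi_{n,\nu}$ be the law of the invariant random matrix with eigenvalues $x_1,\dots,x_n$. It has a continuous density $\rho_{n,\nu}$ with respect to $d^*X$, given explicitly by (7) and (11) below.

**Test functions.** A Borel function $F$ on $\mathbb F^{d_N\times d_0}$ is *admissible* if it is bounded and decays faster than every power. Put $F^\circ(X)=\mathbb EF(UX^{1/2}V^*)$, where $U,V$ are independent uniform orthonormal $n$-frames, and write $\widehat F$ for $\widehat{F^\circ}$. Thus
$$\widehat F(s)=\int F^\circ(R^*R)\prod_a\delta_a^{s_a-1}d\delta_a\prod_{a<b}\pi^{-\theta}dR_{ab}.$$
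This function is holomorphic on $\{\operatorname{Re}s_a>0\}$, and bounded when the real parts stay in a compact subset of $(0,\infty)$. The basic examples are
$$\widehat F(s)=\prod_a\Gamma(s_a)\times
\begin{cases}1,&F=e^{-\|\cdot\|_F^2},\\[2pt]
1/\Gamma\big(1+\theta\binom n2+\sum_as_a\big),&F=\mathbf 1_{\|\cdot\|_F\le1},\\[2pt]
\prod_a\dfrac{\Gamma(1+\theta(a-1))}{\Gamma(s_a+1+\theta(n-1))},&F=\mathbf 1_{\|\cdot\|\le1}.\end{cases}\tag{1}$$
The first line is immediate and the second follows by homogeneity. The third is Gindikin's beta integral [FK, Ch. VII].

### 1.3 New results

Let $I$ be the set of ladders carrying a particle at level $L$, and $I'$ the set of other tied ladders. On the complex Grassmannian $\mathrm{Gr}(h,\mu)$, let $(\xi_j)_{j\in I}$ and $(\xi_i)_{i\in I'}$ be the Chern roots of the tautological subbundle and quotient bundle. Then $\sigma=-\sum_{j\in I}\xi_j$ is the hyperplane class, and
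$$\widehat\Gamma=\prod_{j\in I,\,i\in I'}\Gamma(1+\xi_i-\xi_j)$$
is the Gamma class. Put $\xi_i=0$ on untied ladders. Put $\zeta_p=\xi_j$ if $p$ is the level-$L$ particle on ladder $j$, and $\zeta_p=0$ if $E_p<L$.

**Theorem 1.** *For every $d$ and every admissible $F$, there are polynomials $\mathcal P_\lambda$ giving a complete asymptotic expansion*
$$\mathbb EF(\sqrt t\,P)\sim\sum_{\lambda\in\theta C+\mathbb N+\theta\mathbb N}t^{-\lambda}\,\mathcal P_\lambda(\log t).$$
*The first polynomial is*
$$\mathcal P_{\theta C}(\mathcal L)=\frac1{S(n)G_n(\nu)}\int_{\mathrm{Gr}(h,\mu)}e^{\mathcal L\sigma}\,\widehat\Gamma\;\widehat F(z+\zeta)\prod_{f_i>E_p}\Gamma\big(\theta(f_i-E_p)+\xi_i-\zeta_p\big).\tag{2}$$
*It has degree at most $q$, and the coefficient of $\mathcal L^q$ is $\kappa\,\widehat F(z)$.*

**Corollary (Tian's conjecture and the real operator norm).** *For real $N(0,1)$ entries and every $d$,*
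$$\mathbb P(\|P\|_F^2\le\varepsilon)\sim\kappa_{\mathbb R}\,\varepsilon^{C/2}(\log1/\varepsilon)^q,$$
$$\kappa_{\mathbb R}=B\,\frac{2^{-NC/2}}{\Gamma(\frac C2+1)}\,\frac{\prod_jS(e_j)}{S(n)}\,
\frac{\prod^*\Gamma\big(\frac{f_i-E_p}2\big)}{\prod_j\prod_{u=e_j+1}^n\Gamma\big(\frac{\nu_j+u}2\big)}.$$
*Here $\prod^*$ runs over the pairs with $f_i>E_p$ and $p$ not on ladder $i$. Moreover*
$$\frac{\mathbb P(\|P\|^2\le\varepsilon)}{\mathbb P(\|P\|_F^2\le\varepsilon)}\longrightarrow
\Gamma(\tfrac C2+1)\,\frac{\prod_{a=1}^n\Gamma(\frac{a+1}2)}{\prod_p\Gamma(\frac{E_p+n+2}2)} .$$

*Proof.* Use Theorem 1 and (1) with $\theta=\frac12$ and $t=2^N/\varepsilon$. In $\kappa$, the pairs with $p$ on ladder $i$ contribute $S(e_i)$. The product $\prod_p\Gamma(z_p)$ cancels the factors of $G_n(\nu)$ with $a\le e_j$. ∎

Theorem 1 also gives all coefficients of the first pole of the zeta function. Take $F=e^{-\|\cdot\|_F^2}$ and apply the Mellin transform in $t$. The principal part of $\Gamma(s)\,\mathbb E\|P\|_F^{-2s}$ at $s=\theta C$ is then $\sum_{i=0}^q\mathcal P_{\theta C}^{(i)}(0)\,(\theta C-s)^{-i-1}$.

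Now let $0<r<n$ and $m=n-r$. Primes refer to the product $P'$ with sizes $d-r$, which has $m$ particles on the same ladders. Put
$$\mathsf a(t)=\kappa'\,t^{-\theta C'}(\log t)^{q'},\qquad 
\Xi=\binom nr_{\!\theta}^{-1}\frac{G_r(f'+m)}{G_r(\nu+m)},\qquad 
\mathfrak m=\phi_{z'}(W)\,d^*W\ \text{ on }\Omega_m .$$
Let $Y$ and $W$ be $\operatorname{diag}(x_1,\dots,x_r)$ and $\operatorname{diag}(x_{r+1},\dots,x_n)$, conjugated by independent Haar unitary matrices.

**Theorem 2.** *Let $g$ be bounded and continuous on $\Omega_r\times\Omega_m$, and vanish for large $\|W\|$. Then*
$$\mathsf a(t)^{-1}\,\mathbb E\,g(Y,tW)\longrightarrow\Xi\int g\;d(\Pi_{r,f'+m}\otimes\mathfrak m).$$
*In particular*
$$\mathbb P(x_{r+1}\le1/t)\sim\Xi\;\mathbb P(\|P'\|^2\le1/t).$$
*Conditionally on $x_{r+1}\le1/t$, the vector $(x_1,\dots,x_r)$ converges in law to the squared singular values of the Gaussian product with sizes $(r,n+f_1',\dots,n+f_N')$.*

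Finally, let $M$ have rank $r$ with $1\le r\le n$. (Small balls around a matrix of larger rank have probability zero.) Let $Y_M\in\Omega_r$ be the diagonal matrix of its nonzero squared singular values. Put $\ell=d_0+d_N-r$ and
$$\Theta(M)=\Xi\,S(r)\binom{d_0}r_{\!\theta}\binom{d_N}r_{\!\theta}(\det Y_M)^{-\theta\ell}\,\rho_{r,f'+m}(Y_M).$$
On the space $\mathcal N_M=\{Z:M^*Z=0,\ ZM^*=0\}\cong\mathbb F^{(d_N-r)\times(d_0-r)}$ define
$$F_M(Z)=\pi^{-\theta r\ell}\int_{\mathcal N_M^\perp}F(Z_0+Z)\,dZ_0 .$$
Its transform $\widehat{F_M}$ is taken for the sizes $d-r$. When $r=n$, set $m=0$, $f'=\nu$, $\Xi=\mathsf a(t)=1$, $P'=0$ and $\widehat{F_M}(z')=F_M(0)$.

**Theorem 3.** *Let $F$ be continuous with compact support, or let $F=\mathbf 1_{|\cdot|\le1}$ or $F=e^{-|\cdot|^2}$ for an arbitrary norm $|\cdot|$. Then*
$$\mathbb EF(\sqrt t\,(P-M))=\big(\Theta(M)\,\widehat{F_M}(z')+o(1)\big)\,t^{-\theta r\ell}\,\mathsf a(t).\tag{3}$$
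*In particular*
$$\mathbb E\,e^{-t\|P-M\|_F^2}\sim\Theta(M)\,t^{-\theta r\ell}\;\mathbb E\,e^{-t\|P'\|_F^2}.$$

The last formula gives the order-one term of the population free energy of a deep linear network with Gaussian prior and any realizable target. Theorems 2 and 3 go beyond [T] for complex entries as well.

**Examples.** For four real $2\times2$ factors with $N(0,1)$ entries, the Frobenius constant is $1/576$, as predicted in [T], and the operator-norm constant is $\pi/1536$. For three such factors, (2) is an integral over $\mathbb P^2$. With Euler's constant $\gamma_E$, it gives, for every $\eta>0$,
$$\mathbb P(\|P\|^2\le\varepsilon)=\frac{(\pi\varepsilon)^{3/2}}{64\sqrt2}\Big[\Big(\log\frac{32}\varepsilon+1-3\gamma_E\Big)^2-\frac{17\pi^2}6-1\Big]+O(\varepsilon^{2-\eta}).$$
For two real $2\times2$ factors in our normalization and $M$ of rank one, Theorem 3 gives
$$\mathbb Ee^{-t\|P-M\|_F^2}\sim\|M\|^{-1}e^{-2\|M\|}\,t^{-2}\log t .$$

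**Method.** We replace the determinantal structure by the spherical transform, an established tool for matrix products [KK, GS]. This gives a Mellin–Barnes integral whose residues form strings, as in the residue calculus of Heckman and Opdam [HO]. The strings are Tian's ladders. Integrals of this type, and the appearance of Gamma classes in them, are familiar from gauge theory [HR, HOk]. No result of those five papers is needed in the proofs.

## 2. A Mellin–Barnes formula

For $s\in\mathbb C^n$ put $s^\vee=-s-\theta(n-1)$ and
$$\psi(x)=\frac{\Gamma(\theta+x)\Gamma(\theta-x)}{\Gamma(x)\Gamma(-x)},\qquad \omega(s)=\prod_{a<b}\psi(s_a-s_b).$$
For any number $n$ of variables we abbreviate
$$\int_{(c)}\cdots[ds]=\frac1{n!}\int_{(c+i\mathbb R)^n}\cdots\prod_a\frac{ds_a}{2\pi i}.$$

We use three classical facts of Harish-Chandra's theory; see [FK, Ch. XIV] and [He, Chs. II and IV]. The spectral parameter of [FK] is $s+\theta(n-1)/2$.

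**(S1)** The function $\phi_s(X)$ is entire and symmetric in $s$. It satisfies $|\phi_s|\le\phi_{\operatorname{Re}s}$ and $\phi_s(X^{-1})=\phi_{s^\vee}(X)$. For $Q\in GL_n(\mathbb F)$ we have the product formula
$$\int_{K_n}\phi_s(Q^*k^*XkQ)\,dk=\phi_s(Q^*Q)\,\phi_s(X).$$

**(S2)** There is a constant $c_n>0$ with the following property. For invariant $g\in C_c^\infty(\Omega_n)$ and $c\in\mathbb R$, the transform $\widehat g$ decays rapidly on $(c+i\mathbb R)^n$, and
$$g(X)=c_n\int_{(c)}\widehat g(s)\,\phi_{s^\vee}(X)\,\omega(s)\,[ds].\tag{4}$$
The usual statement has $c=-\theta(n-1)/2$. Other values follow by multiplying $g$ by a power of the determinant.

**(S3)** For every symmetric polynomial $\mathcal Q$ there is a $GL_n$-invariant differential operator $\mathcal D$ with $\widehat{\mathcal Dg}(s)=\mathcal Q(s^\vee)\widehat g(s)$ for all such $g$.

Suppose first that $d_0=n$. Successive QR decompositions give the Bartlett representation
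$$P^*P=R^*R,\qquad R=R_N\cdots R_1.\tag{5}$$
The $R_j$ are independent upper triangular matrices with independent entries. The entries above the diagonal are Gaussian, and $(R_j)_{aa}^2$ has the Gamma law of shape $\theta(d_j-a+1)$. Since $P^*P$ is invariant, $\mathbb E\phi_u(P^*P)=\mathbb E\prod_aR_{aa}^{2u_a+2\theta(a-1)}$. Hence
$$\int\phi_u\,d\Pi_{n,\nu}=\frac1{G_n(\nu)}\prod_{j=1}^N\prod_{a=1}^n\Gamma\big(u_a+\theta(n+\nu_j)\big)\qquad(\operatorname{Re}u_a>-\theta n).\tag{6}$$

In general, choose $i$ with $d_i=n$ and write $P=P_2P_1$ with $P_1=A_i\cdots A_1$. The $x_a$ are the eigenvalues of $(P_1P_1^*)^{1/2}P_2^*P_2(P_1P_1^*)^{1/2}$. The case just treated applies to $P_1^*$ and $P_2$, and the product formula gives (6) again.

Take expectations in (4), with $0<c<\theta$. By (6) and Fubini's theorem, $\Pi_{n,\nu}$ has the continuous density
$$\rho_{n,\nu}(X)=\frac{c_n}{G_n(\nu)}\int_{(c)}\phi_s(X)\prod_{j,a}\Gamma\big(\theta(\nu_j+1)-s_a\big)\,\omega(s)\,[ds].\tag{7}$$
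The integral converges absolutely, since the Gamma factors decay exponentially and $\omega$ grows polynomially. In particular the law depends only on $n$ and the offsets, as is known from [IK].

The law of $P$ is unitarily invariant on both sides, so $\mathbb EF(\sqrt tP)=\int F^\circ(tX)\,d\Pi_{n,\nu}$. The function $\phi_s$ is homogeneous of degree $\theta\binom n2+\sum_as_a$. Another application of Fubini's theorem gives
$$\mathbb EF(\sqrt t\,P)=\frac{c_n}{G_n(\nu)}\,J(t;0),\tag{8}$$
where, for $y\in\mathbb C^N$ with all $|y_j|<\frac18$,
$$J(t;y)=\int_{(1/8)}g_t(s)\prod_{a}w(s_a)\,\omega(s)\,[ds],\qquad g_t(s)=t^{-\theta\binom n2-\sum s_a}\,\widehat F(s),$$
$$w(x)=\prod_j\Gamma(\alpha_j-x),\qquad \alpha_j=\theta(\nu_j+1)+y_j .$$
The function $g_t$ is symmetric, and $J$ is holomorphic in $y$.

## 3. Proof of Theorem 1

### 3.1 Moving the contours

Assume that the $y_j$ are distinct and $|y_j|\le\frac1{16}$. Then $\alpha_i-\alpha_j\notin\frac12\mathbb Z$ for $i\ne j$. The function $\psi$ has all its poles in $\frac12\mathbb Z$, is holomorphic on $|\operatorname{Re}x|<\theta$, and vanishes at $0$.

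A *configuration* $\mathcal Z$ is a union of $N$ finite chains, possibly empty. Chain $j$ has the form $u_1,\dots,u_{e_j}$, where
$$u_l\in u_{l-1}+\theta+\mathbb N,\qquad u_0:=\alpha_j-\theta .$$
Put $b_j=u_{e_j}+\theta$ and $w_{\mathcal Z}(x)=w(x)\prod_{u\in\mathcal Z}\psi(x-u)$. Then $w_{\mathcal Z}$ is the product over $j$ of
$$\Gamma(b_j-x)\prod_{l=1}^{e_j}\frac{\Gamma(u_{l-1}+\theta-x)}{\Gamma(u_l-x)}\cdot\frac{\Gamma(\theta+x-u_l)}{\Gamma(x-u_l)}.\tag{9}$$
The first quotient is rational, and both quotients have poles only to the left of $u_l$. So, to the right of $\mathcal Z$, the function $w_{\mathcal Z}$ has at most simple poles, lying in the disjoint sets $b_j+\mathbb N$. These are exactly the points by which a chain can be extended.

Define $\gamma(\varnothing)=1$, and for such an extension put
$$\gamma(\mathcal Z\cup\{u\})=-\gamma(\mathcal Z)\operatorname*{Res}_{x=u}w_{\mathcal Z}(x).$$
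Then $\gamma(\mathcal Z)$ is a product of three kinds of factors:

* for each chain $j$, a constant depending only on the numbers $u_l-\alpha_j$;
* $\Gamma(\alpha_i-u)$, for each $i$ and each $u\in\mathcal Z$ outside chain $i$;
* $\psi(u-u')$, for each unordered pair of points in different chains.

In particular, $\gamma(\mathcal Z)$ does not depend on the order in which the chains are extended.

**Lemma 4.** *For every $c\in\frac18+\frac14\mathbb N$,*
$$J(t;y)=\sum_{\mathcal Z}\gamma(\mathcal Z)\int_{(c)}g_t(\mathcal Z,s)\prod_{a=1}^{n-|\mathcal Z|}w_{\mathcal Z}(s_a)\;\omega(s)\,[ds].$$
*The sum is over the finitely many configurations with at most $n$ points, all of real part less than $c$. Each integral is over $n-|\mathcal Z|$ variables.*

*Proof.* For $c=\frac18$ only the empty configuration occurs. We pass from $c$ to $c+\frac14$ in a term with $n_1=n-|\mathcal Z|$ variables.

All poles of $w_{\mathcal Z}$ are within $\frac1{16}$ of $\frac12\mathbb Z$, so none lies on either line. Since $\frac14<\theta$, the function $g_t(\mathcal Z,s)\omega(s)$ is holomorphic when all variables lie in the strip between the lines. In that strip, $w_{\mathcal Z}$ has at most one pole for each chain.

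Move the variables across the strip one at a time. This is justified because $w$ decays exponentially and the other factors grow at most polynomially. Each variable either reaches the new line or is frozen at a pole of $w_{\mathcal Z}$, where it contributes minus the residue. Terms with two variables frozen at the same pole vanish, because $\psi(0)=0$.

A given set of $i$ poles can be assigned to the variables in $n_1!/(n_1-i)!$ ways. This turns $1/n_1!$ into $1/(n_1-i)!$. The residues and the factors of $\omega$ containing frozen variables turn $\gamma(\mathcal Z)$ and $w_{\mathcal Z}$ into those of the enlarged configuration. Every configuration to the left of $c+\frac14$ arises exactly once, from its part to the left of $c$. ∎

Call $\mathcal Z$ *packed* if $u_l=u_{l-1}+\theta$ throughout. For a packed configuration,
$$\gamma(\mathcal Z)=\Gamma(\theta)^{-|\mathcal Z|}\prod_{i=1}^N\prod_{u\in\mathcal Z}\Gamma(b_i-u).\tag{10}$$
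Indeed, the first quotients in (9) now equal $1$. Adding the point $b_j$ therefore multiplies $\gamma$ by
$$\prod_{i\ne j}\Gamma(b_i-b_j)\prod_{u\in\mathcal Z}\frac{\Gamma(b_j+\theta-u)}{\Gamma(b_j-u)},$$
and it multiplies the right side of (10) by the same factor.

### 3.2 The complete expansion

Fix a torus $\mathbb T=\{|y_j|=r_j\}$ with distinct radii $r_j\in(0,\frac1{16}]$. Then $J(t;0)$ is the mean of $J(t;y)$ over $\mathbb T$, and Lemma 4 applies at every point of $\mathbb T$.

The terms with $|\mathcal Z|<n$ are $O(t^{-c})$, uniformly on $\mathbb T$. This is because at least one argument of $g_t$ has real part $c$, and the others have positive real parts.

Let $|\mathcal Z|=n$, with points $\alpha_j+\theta l+k_{j,l}$, where $0\le l<e_j$ and $k_{j,l}\in\mathbb N$. With $\mathcal L=\log t$, its term is
$$t^{-\theta E(e)-\sum k_{j,l}}\;e^{-\mathcal L\sum_je_jy_j}\,\gamma(\mathcal Z)\widehat F(\mathcal Z).$$
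By the description of $\gamma$, we have $\gamma(\mathcal Z)\widehat F(\mathcal Z)=H_0(y)/D(y)$. Here $H_0$ is holomorphic on $\{|y_j|<\frac18\}$, and $D$ is a power of $\prod_{i<j}(y_i-y_j)$.

The mean over $\mathbb T$ is invariant under $y\mapsto e^{i\varphi}y$. So only the homogeneous Taylor component of $e^{-\mathcal L\sum e_jy_j}H_0(y)$ of degree $\deg D$ contributes, and this component is a polynomial in $\mathcal L$. Since $c$ is arbitrary, the complete expansion follows.

### 3.3 The first polynomial

The exponent $\theta C$ arises exactly from the packed configurations whose chain lengths minimize $E$. They are indexed by the $h$-subsets $I$ of the tied ladders. For a particle $p$ on ladder $j$, the corresponding point is $u=z_p+y_j$, and
$$b_i-u=\theta(f_i-E_p)+y_i-y_j .$$

We have $f_i=L+1$ on $I$, $f_i=L$ on $I'$, and $f_i=\nu_i>L$ otherwise. Thus $f_i>E_p$, except when $i\in I'$ and $p$ is the level-$L$ particle on some $j\in I$. Such a pair contributes $\Gamma(1+y_i-y_j)/(y_i-y_j)$ to (10).

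Let $H(\xi_I,\xi_{I'};y)$ be the integrand of (2), regarded as a function of complex variables $\xi_I,\xi_{I'}$, with three changes:

* $\xi_i=y_i$ on untied ladders;
* $\zeta_p=y_j$ for a particle below level $L$ on ladder $j$;
* $\sigma=-\sum_p\zeta_p$.

The function $H$ is holomorphic when all its variables have modulus less than $\frac18$. It is symmetric in $\xi_I$ and in $\xi_{I'}$. As a function of $h+(\mu-h)+N$ variables it does not depend on $I$, because the particles below level $L$ do not. At $y=0$ it is the integrand of (2).

By (10), the terms with exponent $\theta C$ add up to
$$\frac{t^{-\theta C}}{\Gamma(\theta)^n}\sum_I\frac{H(y_I,y_{I'};y)}{\prod_{j\in I,\,i\in I'}(y_i-y_j)} .$$

We use the localization formula [AB] in the following form. If a polynomial $H_1$ is symmetric in each of the two groups of variables, then
$$\sum_I\frac{H_1(y_I,y_{I'})}{\prod_{j\in I,\,i\in I'}(y_i-y_j)}$$
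is a polynomial in $y$ with constant term $\int_{\mathrm{Gr}(h,\mu)}H_1(\xi_I,\xi_{I'})$.

Apply this to the homogeneous Taylor components of $H$; their series converges uniformly at the points in question. The mean over $\mathbb T$ of the sum over $I$ is therefore $\int_{\mathrm{Gr}(h,\mu)}H(\xi_I,\xi_{I'};0)$. By (8), this proves (2) with $c_n\Gamma(\theta)^{-n}$ in place of $1/S(n)$.

To find $c_n$, take $N=1$, $d=(n,n)$ and $F=e^{-\|\cdot\|_F^2}$. The expectation is $(1+t)^{-\theta n^2}$ and the Grassmannian is a point. Each of $G_n(0)$, $\widehat F(z)$ and the product over pairs equals $S(n)$. Hence
$$c_n=\Gamma(\theta)^n/S(n),\tag{11}$$
and (2) follows.

Finally, $\mathrm{Gr}(h,\mu)$ has dimension $q$ and degree $\int\sigma^q=q!\,B$. So (2) has degree at most $q$ in $\mathcal L$, and the coefficient of $\mathcal L^q$ is $\kappa\widehat F(z)$. ∎

## 4. Proof of Theorem 2

We split $n\times n$ matrices into blocks according to $n=r+m$. Theorem 1 controls a Schur complement of $P^*P$, and we recover the eigenvalues from it by deconvolution. We need the following form of the Gindikin–Karpelevich integral.

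**Lemma 5.** *Let $u\in\mathbb C^r$ and $v\in\mathbb C^m$ satisfy $\operatorname{Re}(u_a-v_b)+\theta r>0$ for all $a,b$. Then, with absolute convergence,*
$$\tau_u(v):=\int_{K_n}\phi_u(k_{11}k_{11}^*)\,\phi_v\big((k_{22}k_{22}^*)^{-1}\big)\,dk=\binom nr_{\!\theta}\prod_{a,b}\frac{\Gamma(u_a-v_b+\theta r)}{\Gamma(u_a-v_b+\theta r+\theta)} .$$

*Proof.* By (S1) and analytic continuation we may take $u,v$ real, so that all integrands are positive. The matrix $T=k_{11}^{-1}k_{12}$ has the matrix Cauchy density, proportional to $\det(1+TT^*)^{-\theta n}$. Also $1+TT^*=(k_{11}^*k_{11})^{-1}$ and $1+T^*T=(k_{22}^*k_{22})^{-1}$. So, up to a constant independent of $u$ and $v$,
$$\tau_u(v)=\int\phi_{u^\vee}(1+TT^*)\,\phi_v(1+T^*T)\det(1+TT^*)^{-\theta n}\,dT .$$
By invariance we may replace the first factor by $\prod_a\delta_a(1+TT^*)^{u_a^\vee+\theta(a-1)}$.

Let $T_a$ be the rows of $T$ and put $Q_a=1+\sum_{i\le a}T_i^*T_i$. Substitute $T_a=\eta_aQ_{a-1}^{1/2}$. Then
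$$Q_a=Q_{a-1}^{1/2}(1+\eta_a^*\eta_a)Q_{a-1}^{1/2},\qquad \delta_a(1+TT^*)=\frac{\det Q_a}{\det Q_{a-1}}=1+|\eta_a|^2,$$
and the Jacobian is $\prod_a(1+|\eta_a|^2)^{\theta(r-a)}$. Applying the product formula to $\eta_r,\dots,\eta_1$ in turn, the integral becomes
$$\prod_{a=1}^r\int_{\mathbb F^m}(1+|\eta|^2)^{-u_a-\theta n}\,\phi_v(1+\eta^*\eta)\,d\eta .$$

In each factor, replace $\phi_v$ by its power function and make the same substitution for the column $\eta^*$. This gives
$$\prod_{a,b}\int_{\mathbb F}(1+|x|^2)^{-(u_a-v_b+\theta r)-\theta}dx=\prod_{a,b}\pi^\theta\frac{\Gamma(u_a-v_b+\theta r)}{\Gamma(u_a-v_b+\theta r+\theta)} .$$
The constant is fixed by the choice $u_a=-\theta(a-1)$, $v_b=-\theta(b-1)$, for which $\tau_u(v)=1$. ∎

By Section 2 we may assume $d_0=n$. Let $X=P^*P$, let $X_1$ be its upper left block, and let $X_2=((X^{-1})_{22})^{-1}$ be the Schur complement.

In (5) we have $X_1=R_{11}^*R_{11}$ and $X_2=R_{22}^*R_{22}$, where $R_{11},R_{22}$ now denote blocks. Each is the product of the corresponding blocks of the $R_j$. Hence $X_1$ and $X_2$ are independent, with laws $\Pi_{r,\nu+m}$ and $\Pi_{m,\nu}$. Theorem 1 for $P'$ gives
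$$\mathsf a(t)^{-1}\mathbb E\,g(X_1,tX_2)\longrightarrow\int g\,d(\Pi_{r,\nu+m}\otimes\mathfrak m)\tag{12}$$
for every bounded Borel $g$ that vanishes when its second argument is large.

We may also realize $X=k\operatorname{diag}(Y,W)k^*$, with $k$ Haar distributed and independent of $(Y,W)$. Then
$$X_1=k_{11}Yk_{11}^*+k_{12}Wk_{12}^*,\qquad X_2^{-1}=k_{21}Y^{-1}k_{21}^*+k_{22}W^{-1}k_{22}^*.\tag{13}$$
Cauchy interlacing for $X$ and $X^{-1}$ gives
$$\lambda_{\min}(X_1)\le\lambda_{\min}(Y),\qquad \|W\|\le\|X_2\|.\tag{14}$$
Let $\Lambda_t$ be the law of $(Y,tW)$ divided by $\mathsf a(t)$.

**Step 1: tightness.** The event $\|k-1\|\le\frac12$ has a probability $p_0>0$. On it, (13) shows that $\|X_1\|\ge\|Y\|/4$, and that each eigenvalue of $X_2$ is at most four times the corresponding eigenvalue of $W$. Put
$$\mathcal B(c,\epsilon)=\big\{\|W\|\le c,\ \min(\lambda_{\min}(W),\lambda_{\min}(Y),\|Y\|^{-1})\le\epsilon\big\}.$$
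By (12), (14) and the independence of $k$,
$$p_0\limsup_{t\to\infty}\Lambda_t(\mathcal B(c,\epsilon))\le(\Pi_{r,\nu+m}\otimes\mathfrak m)(\mathcal B(4c,4\epsilon)).$$
The right side is finite and tends to $0$ with $\epsilon$. So, as $t\to\infty$, the restrictions of $\Lambda_t$ to $\{\|W\|\le c\}$ are bounded and tight in $\Omega_r\times\Omega_m$.

It remains to identify an arbitrary vague subsequential limit $\Lambda$. Such a limit is invariant in each variable.

**Step 2: an equation for $\Lambda$.** We claim that for all Borel $g\ge0$,
$$\iint g\big(k_{11}Yk_{11}^*,\,(k_{22}^*)^{-1}Wk_{22}^{-1}\big)\,dk\,d\Lambda=\int g\,d(\Pi_{r,\nu+m}\otimes\mathfrak m).\tag{15}$$
It suffices to treat $0\le g\in C_c(\Omega_r\times\Omega_m)$. Insert a factor $\chi(\|Y\|/H)$ on the left of (12), where $\chi$ is continuous and nonincreasing, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$.

We first bound the change this causes. We have
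$$\|Y\|=\|X\|\le2^N\exp\Big(\tfrac12\sum_j\|A_j\|_F^2\Big).$$
Up to a constant, weighting by this exponential replaces each $A_j$ by $\sqrt2A_j$. So the change is at most
$$\frac{\mathrm{const}}{H\mathsf a(t)}\,\mathbb E\big[\|X\|e^{-t\operatorname{tr}X_2}\big]\le\frac{\mathrm{const}}{H\mathsf a(t)}\,\mathbb E\,e^{-2^Nt\operatorname{tr}X_2}=O(1/H),$$
uniformly for large $t$, by Theorem 1.

Now fix $H$ and suppose the truncated integrand is nonzero. By (14), $Y$ lies in a fixed compact subset of $\Omega_r$ and $tW$ is bounded. Since $\det Y\det(tW)=\det X_1\det(tX_2)$, the matrix $tW$ lies in a fixed compact subset of $\Omega_m$. Since $k_{11}Yk_{11}^*=X_1+O(1/t)$, the smallest singular value of $k_{11}$ is bounded below for large $t$. It equals the smallest singular value of $k_{22}$.

The truncated integrand of (15) is likewise supported in a compact set on which $k_{11},k_{22}$ are invertible. On such sets, (13) gives uniformly
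$$(X_1,tX_2)=\big(k_{11}Yk_{11}^*,\,(k_{22}^*)^{-1}(tW)k_{22}^{-1}\big)+O(1/t).$$
Let $t\to\infty$ along the subsequence, and then let $H\to\infty$ by monotone convergence. This proves (15).

**Step 3: deconvolution.** For $u\in(0,\infty)^r$ and a function $g$ on $\Omega_m$, define
$$\mathcal T_ug(W)=\int_{K_n}\phi_u(k_{11}k_{11}^*)\,g\big((k_{22}^*)^{-1}Wk_{22}^{-1}\big)\,dk .$$
Haar measure is invariant under left and right multiplication by $\operatorname{diag}(1,k')$, $k'\in K_m$. The product formula and the invariance of $d^*W$ therefore give
$$\mathcal T_u\phi_v=\tau_u(v)\phi_v\quad(\operatorname{Re}v=0),\qquad \mathfrak m(\mathcal T_ug)=\tau_u(z'^\vee)\,\mathfrak m(g).\tag{16}$$
Apply (15) to $\phi_u\otimes g$ and use the product formula in $Y$. This yields
$$\int\phi_u(Y)\,\mathcal T_ug(W)\,d\Lambda=\mathfrak m(g)\int\phi_u\,d\Pi_{r,\nu+m}.\tag{17}$$
The second identity in (16), and (17), hold for $g\ge0$, and hence for all $\mathfrak m$-integrable Borel $g$.

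Since $2\theta$ is an integer, Lemma 5 shows that
$$\mathcal Q(v)=\frac1{\tau_u(v)\,\tau_{u+\theta}(v)}$$
is a symmetric polynomial in $v$. Let $\mathcal D$ be the corresponding operator from (S3), and let $g\in C_c^\infty(\Omega_m)$ be invariant. Put $g_1=\mathcal T_{u+\theta}\mathcal Dg$. By (16), $g_1$ is $\mathfrak m$-integrable.

Write $\mathcal Dg$ using (4) on the contour $\operatorname{Re}s^\vee=0$. We may apply $\mathcal T_u\mathcal T_{u+\theta}$ under the integral, because $|\phi_{s^\vee}|\le\phi_0$ there. By (16), the result is $\mathcal T_ug_1=g$. Applying (16) and (17) to $g_1$, we obtain
$$\int\phi_u(Y)g(W)\,d\Lambda=\frac{\mathfrak m(g)}{\tau_u(z'^\vee)}\int\phi_u\,d\Pi_{r,\nu+m}.$$

The product in Lemma 5, taken over the $m$ particles of $P'$, telescopes along each ladder:
$$\tau_u(z'^\vee)=\binom nr_{\!\theta}\prod_{a,p}\frac{\Gamma(u_a+\theta(n+E_p))}{\Gamma(u_a+\theta(n+E_p+1))}=\binom nr_{\!\theta}\prod_{a,j}\frac{\Gamma(u_a+\theta(n+\nu_j))}{\Gamma(u_a+\theta(n+f_j'))}.$$
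By (6), it follows that
$$\int\phi_u(Y)g(W)\,d\Lambda=\Xi\;\mathfrak m(g)\int\phi_u\,d\Pi_{r,f'+m}.$$

For $g\ge0$, both sides converge absolutely and are holomorphic on $\{\operatorname{Re}u_a>0\}$, so they agree there. Use (4) on $\Omega_r$, on the contour $\operatorname{Re}s^\vee=1$. We may then replace $\phi_u$ by any invariant function in $C_c^\infty(\Omega_r)$. Hence $\Lambda=\Xi\,\Pi_{r,f'+m}\otimes\mathfrak m$.

Together with Step 1, this proves the first assertion. The others follow because $\mathfrak m(\|W\|=1)=0$ and $\mathbb P(\|P'\|^2\le1/t)\sim\mathsf a(t)\,\mathfrak m(\|W\|\le1)$. ∎

## 5. Proof of Theorem 3

**Step 1: a local form of Theorem 2.** Let $r<n$. Fix a continuous $g\ge0$ with compact support in the closure of $\Omega_m$. By Weyl's integration formula, the density of $(Y,W)$ with respect to $d^*Y\,d^*W$ is a constant times
$$\rho_{n,\nu}(\operatorname{diag}(Y,W))\,(\det Y)^{\theta m}(\det W)^{-\theta r}\prod_{a\le r<b}(1-x_b/x_a)^{2\theta}\tag{18}$$
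on $\{\|W\|<\lambda_{\min}(Y)\}$. Let $D_t(Y)$ be the resulting density of $\int g(W)\Lambda_t(\cdot,dW)$ with respect to $d^*Y$. We claim that
$$D_t\longrightarrow\Xi\,\mathfrak m(g)\,\rho_{r,f'+m}\quad\text{locally uniformly on }\Omega_r.\tag{19}$$

Take the sizes $(n,n+\nu_1,\dots,n+\nu_N)$ and condition on all factors but the last. This shows that $\Pi_{n,\nu}$ is a mixture of Wishart laws. Thus $\rho_{n,\nu}(X)$ is $(\det X)^{\theta(n+\nu_N)}$ times a positive mixture of functions $e^{-\operatorname{Re}\operatorname{tr}(\Sigma^{-1}X)}$, $\Sigma\in\Omega_n$. These functions are nonincreasing in the positive semidefinite order.

By (18), therefore, locally uniformly in $Y$,
$$D_t(Y)=(1+O(1/t))\,(\det Y)^{\theta(n+\nu_N+m)}\,\widetilde D_t(Y),$$
where $\widetilde D_t$ is nonincreasing in that order. By Theorem 2, $\widetilde D_t\,d^*Y$ converges vaguely to a measure with a continuous density.

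Let $Y_t\to Y_0$ in $\Omega_r$. For small $\epsilon$ and large $t$, the value $\widetilde D_t(Y_t)$ lies between the averages of $\widetilde D_t$ over the operator-norm balls of radius $\epsilon$ centred at $Y_0\pm2\epsilon\,\mathrm{Id}$. Letting $t\to\infty$ and then $\epsilon\to0$ proves (19).

**Step 2: the manifold of rank-$r$ matrices.** This manifold has real dimension $2\theta r\ell$, and its normal space at $M'$ is $\mathcal N_{M'}$. For invariant $g\ge0$ on $\Omega_r$, its Riemannian volume satisfies
$$\int g(Y_{M'})\,d\mathrm{vol}(M')=\int g\,\mathcal V\,d^*Y,\qquad 
\mathcal V(Y)=\frac{\pi^{\theta r\ell}(\det Y)^{\theta\ell}}{S(r)\binom{d_0}r_\theta\binom{d_N}r_\theta}.\tag{20}$$

To see this, write $M'=UQV^*$, with orthonormal $r$-frames $U,V$ and $Q\in GL_r(\mathbb F)$. Variations of the column space, of the row space and of $Q$ move $M'$ in mutually orthogonal directions. The Jacobian is $\det(Q^*Q)^{\theta(d_0+d_N-2r)}$. The Grassmannian of $r$-planes in $\mathbb F^{d_i}$ has volume $\pi^{\theta r(d_i-r)}/\binom{d_i}r_\theta$. Finally, $Q\mapsto Q^*Q$ sends Lebesgue measure to $\pi^{\theta r^2}(\det Y)^{\theta r}d^*Y/S(r)$. Multiplying these factors gives (20).

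**Step 3: conclusion.** Write $P=P_r+P_\perp$, where $P_r$ keeps the $r$ largest singular values. Then $P_\perp\in\mathcal N_{P_r}$. By two-sided unitary invariance, the law of $(P_r,\sqrt t\,P_\perp)$ has the form
$$\mathsf a(t)\,d\mathrm{vol}(M')\,\mathfrak n_{t,M'}(dZ),$$
where $\mathfrak n_{t,M'}$ is a two-sided invariant measure on $\mathcal N_{M'}$.

For $M'$ near $M$, identify $\mathcal N_{M'}$ with $\mathcal N_M$ by left and right unitary multiplications that tend to the identity as $M'\to M$. For $\Phi\in C_c(\mathcal N_M)$ we have $\mathfrak n_{t,M'}(\Phi)=D_t(Y_{M'})/\mathcal V(Y_{M'})$, with $g=\Phi^\circ$ in Step 1. By (19) and (20),
$$\mathfrak n_{t,M'}(\Phi)\longrightarrow\pi^{-\theta r\ell}\,\Theta(M)\,\widehat\Phi(z')\qquad(t\to\infty,\ M'\to M).\tag{21}$$
If $r=n$, then $P_\perp=0$, and (21) follows directly from (20) and the continuity of $\rho_{n,\nu}$.

Let $F$ be continuous with compact support, and suppose $F(\sqrt t(P-M))\ne0$. The Eckart–Young inequality gives $\|P_\perp\|_F\le\|P-M\|_F=O(t^{-1/2})$. Parametrize the manifold near $M$ by orthogonal projection onto its tangent space. Then
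$$P_r=M+t^{-1/2}Z_0+O(1/t),\qquad d\mathrm{vol}=(1+o(1))\,t^{-\theta r\ell}dZ_0,$$
with $Z_0\in\mathcal N_M^\perp$ and $Z=\sqrt tP_\perp$ in fixed bounded sets.

On these sets, $F(\sqrt t(P-M))=F(Z_0+Z)+o(1)$ uniformly, and the masses of $\mathfrak n_{t,M'}$ are uniformly bounded by (21). Apply (21) with $\Phi=F(Z_0+\cdot)$, and use dominated convergence in $Z_0$. This proves (3) for such $F$.

The limit $F\mapsto\widehat{F_M}(z')$ is a Radon measure, homogeneous of positive degree. It therefore gives no mass to the unit sphere of any norm, so (3) extends to indicators of unit balls. It then extends to $e^{-|\cdot|^2}$ by Karamata's Abelian theorem, applied to the distribution function of $|P-M|^2$.

For $F=e^{-\|\cdot\|_F^2}$ we have $F_M=e^{-\|\cdot\|_F^2}$. The last assertion of the theorem now follows from Theorem 1 for $P'$. ∎
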